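\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kn}{\overline{K}_n}

\title{A Short Proof for Vertex Coverings\\ by Induced Stars and Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(H_1,H_2)$ be the least order of a graph in which every vertex lies in an
induced copy of $H_1$ and in an induced copy of $H_2$. We give a short proof of
the exact formula of F\"uredi, Mubayi, and West for $f(K_{1,m-1},\kn)$, by
summing degrees in a spanning star forest. The same count yields the lower bound
in their estimate $f(H,\kn)=n+2\sqrt{\delta(H)n}+O(1)$.
\end{abstract}

\section{Introduction}

F\"uredi, Mubayi, and West \cite{FMW} studied small graphs that can be covered
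by induced copies of each of several given graphs. In their terminology, $G$ is
\emph{$H$-full} if every vertex of $G$ lies in an induced copy of $H$, and it is
\emph{$(H_1,H_2)$-full} if it is both $H_1$-full and $H_2$-full. The least order
of an $(H_1,H_2)$-full graph is $f(H_1,H_2)$. They solved the problem completely
for the star $S_m=K_{1,m-1}$ and the edgeless graph $\kn$.

\begin{theorem}[\cite{FMW}]\label{main}
For $m,n\ge2$,
$$f(S_m,\kn)=n+\min_{k}\,
\max\left\{k+\left\lceil\frac{n-1}{k}\right\rceil,\ 2m-3-k\right\},$$
where $k$ ranges over the positive integers.
\end{theorem}

In \cite{FMW} the formula is stated for $n\ge m$, and the value $n+m-1$ for
$n<m$ is found separately. The formula also gives that value, at $k=m-2$.

The subject grew out of the framing number of Chartrand, Gavlas, and Schultz
\cite{CGS}. Entringer, Goddard, and Henning \cite{EGH} proved that
$f(K_m,\kn)=\lceil(\sqrt{m-1}+\sqrt{n-1})^2\rceil$ for $m,n\ge2$. Later proofs
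of the lower bound appear in \cite{Hol} (for $m=n$) and in \cite{BHW}, and
cliques versus bicliques are treated in \cite{Hen}.

Two general results accompany Theorem~\ref{main} in \cite{FMW}. One is that
$f(H_1,H_2)\le2(n_1+n_2-2)$ for graphs of orders $n_1,n_2\ge2$. Its proof there
needs no simplification: delete a vertex from each of $H_1,H_2,H_1,H_2$, arrange
the four pieces cyclically, and let every vertex of each piece stand in for the
vertex missing from the next. The other is an asymptotic formula for $f(H,\kn)$,
which we reprove along the way.

The longest argument in \cite{FMW} is the lower bound in Theorem~\ref{main}, and
we know of no other proof of it. It has three stages. The first counts edges
leaving the intersection of two independent $n$-sets. The second splits into
cases according to the centers of a star cover in an edge-minimal graph, and it
comes within $1$ of the answer. The third closes the gap by studying the tight
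case with a third independent set.

Our proof identifies the parameter $k$ of Theorem~\ref{main} as the maximum
degree of a spanning star forest. For \emph{every} such forest, one degree sum
gives the first term of the maximum (Lemma~\ref{count}). One greedy choice
supplies a forest for which the second term also holds (Lemma~\ref{greedy}).
Both estimates are exact, so no gap remains to be closed. These two lemmas are
the whole lower bound, and no outside result is used.

The extremal graphs in Lemma~\ref{constr} are those of \cite{FMW}, and the
construction in Section~2 is a pared-down form of one given there. Edge counting
followed by a quadratic optimization is also the pattern of \cite{FMW}. Passing
to a graph that is minimal for its minimum degree is a standard device (see
\cite{EG}, for example). So is extracting private neighbors from an extremal
set, as in domination theory \cite{BC}.

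Section~2 bounds $f(H,\kn)$ from above; it is needed only for the asymptotic
formula. Section~3 contains the degree count, and Section~4 proves
Theorem~\ref{main}. Section~5 poses two questions.

All graphs are finite and simple. We write $N(v)$ and $d(v)$ for the
neighborhood and degree of $v$ in $G$, and $\delta(F)$ and $\Delta(F)$ for the
minimum and maximum degree of a graph $F$. The order of $G$ will be written as
$n+t$, so that an independent $n$-set omits exactly $t$ vertices.

\section{A General Upper Bound}

Both of our constructions rest on the following observation. Suppose that $Y$ is
an independent set of size $n-1+k$ in $G$, where $k\ge1$, and that no vertex has
more than $k$ neighbors in $Y$. Then $G$ is $\kn$-full, because
$\{v\}\cup(Y-N(v))$ is an independent set of size at least $n$ for every
vertex~$v$.

\begin{lemma}\label{upper}
If $H$ has order $m$ and minimum degree $\delta$, then for all integers $n\ge2$
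and $k\ge1$,
$$f(H,\kn)\le n+m-2+k+\delta\left\lceil\frac{n-1}{k}\right\rceil.$$
\end{lemma}

\begin{proof}
Let $x$ have degree $\delta$ in $H$, let $T$ be the set of its $m-1-\delta$
nonneighbors, and let $r=1+\lceil(n-1)/k\rceil$. Take the union of $r$ copies of
$H$ that share $T$ and are otherwise disjoint. Since $r\le n-1+k\le rk$, we can
replace each copy of $x$ by between $1$ and $k$ nonadjacent twins so that the
set $Y$ of all these twins has size $n-1+k$. The resulting graph is $H$-full,
and it is $\kn$-full by the observation. Its order is $|T|+r\delta+|Y|$, which
is the stated bound.
\end{proof}

\section{A Lower Bound from Minimal Subgraphs}

Independent sets survive the deletion of edges, so we may count in a sparse
spanning subgraph. The gain is that a vertex of large degree then has only
neighbors of small degree.

\begin{lemma}\label{count}
Let $G$ be a $\kn$-full graph of order $n+t$, and let $\delta\ge1$. Let $F$ be a
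spanning subgraph of $G$ that is edge-minimal subject to $\delta(F)\ge\delta$.
If $k=\Delta(F)$, then
$$\delta(n-1)\le k(t-k+\delta-1).$$
\end{lemma}

\begin{proof}
Degrees and neighbors are taken in $F$. Let $v$ have degree $k$. Every neighbor
of $v$ has degree $\delta$: this is clear when $k=\delta$, and otherwise it
holds because minimality forbids an edge joining two vertices of degree greater
than $\delta$.

Let $I$ be an independent $n$-set containing $v$. The $t$ vertices outside $I$
include the $k$ neighbors of $v$. Every edge meeting $I$ has its other end
outside $I$, so the degree sum on $I$ is at most the degree sum outside $I$.
Hence
$$k+(n-1)\delta\le k\delta+(t-k)k,$$
which rearranges to the claim.
\end{proof}

\begin{corollary}[\cite{FMW}]\label{asym}
For a fixed graph $H$ with minimum degree $\delta$, we have
$f(H,\kn)=n+2\sqrt{\delta n}+O(1)$ as $n\to\infty$.
\end{corollary}

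\begin{proof}
Let $H$ have order $m$, and write $f(H,\kn)=n+t$. If $\delta=0$, then
Lemma~\ref{upper} with $k=1$ gives $0\le t\le m-1$. Suppose that $\delta\ge1$.
An $H$-full graph has minimum degree at least $\delta$, so Lemma~\ref{count}
applies and gives $\delta(n-1)\le(t+\delta-1)^2/4$. Together with
Lemma~\ref{upper} for $k=\lceil\sqrt{\delta(n-1)}\,\rceil$, this yields
$1-\delta\le t-2\sqrt{\delta(n-1)}\le m+\delta-1$.
\end{proof}

For $\delta\ge1$ and large $n$, the more elaborate construction in \cite{FMW}
makes the error term independent of $m$; we do not reprove that refinement.

The next remark is not needed later. In \cite[Theorem~3.1]{FMW}, the
corresponding bound requires $2\Delta<\delta$, and its coefficient of $\sqrt n$
is $2\sqrt{\delta-2\Delta}$. Counting with one set instead of two improves both.

\begin{remark}
Suppose that $\delta(H_1)=\delta$ and that $H_2$ has order $n$ and maximum
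degree $\Delta<\delta$. Then
$$f(H_1,H_2)\ge n+2\sqrt{(\delta-\Delta)n+\delta\Delta}-\delta-\Delta.$$
\end{remark}

\begin{proof}
In an $(H_1,H_2)$-full graph $G$ of order $n+t$, choose $F$, $k$, and $v$ as in
Lemma~\ref{count}. Let $I$ contain $v$ and induce $H_2$ in $G$. In $F$, each
vertex of $I$ has at least $\delta-\Delta$ neighbors outside $I$. The vertex $v$
has at least $k-\Delta$ such neighbors, all of degree $\delta$. Thus
$$(\delta-\Delta)n\le tk-(k-\Delta)(k-\delta)
=k(t+\delta+\Delta-k)-\delta\Delta.$$
Now use $k(t+\delta+\Delta-k)\le(t+\delta+\Delta)^2/4$.
\end{proof}

\section{Stars versus Independent Sets}

Fix $m,n\ge2$. Theorem~\ref{main} says that $f(S_m,\kn)-n$ is the least integer
$t$ for which some positive integer $k$ satisfies
\begin{equation}\label{cond}
k(t-k)\ge n-1\qquad\text{and}\qquad k\ge 2m-3-t.
\end{equation}
We verify the construction first.

\begin{lemma}[\cite{FMW}]\label{constr}
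If integers $k\ge1$ and $t$ satisfy \eqref{cond}, then there is an
$(S_m,\kn)$-full graph of order $n+t$.
\end{lemma}

\begin{proof}
By \eqref{cond}, $t\ge k+1$, and so $2t\ge t+k+1\ge2m-2$. If $k\ge n$, then
$t\ge\max\{n,m-1\}$, and $K_{n,t}$ will do.

Suppose that $k<n$, and let $r=t-k+1\ge2$. Start with a complete bipartite graph
whose parts $X_1,X_2$ have sizes $\lfloor r/2\rfloor,\lceil r/2\rceil$. Add an
independent set $Y$ of size $n-1+k$, bringing the order to $n+t$. Since
$2k\le|Y|\le rk$, we can split $Y$ into $Y_1,Y_2$ with $k\le|Y_i|\le k|X_i|$.
Join each vertex of $X_i$ to $k$ vertices of $Y_i$, using every vertex of $Y_i$
at least once.

This graph is $\kn$-full by the observation opening Section~2. It is bipartite,
with parts $X_1\cup Y_2$ and $X_2\cup Y_1$. Each vertex of $X_1\cup X_2$ has
degree at least $k+\lfloor r/2\rfloor=\lfloor(t+k+1)/2\rfloor\ge m-1$. Hence
every edge, and so every vertex, lies in an induced $S_m$.
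\end{proof}

When $\delta=1$, the subgraph $F$ in Lemma~\ref{count} is a spanning star
forest, and the conclusion is exactly the first inequality of \eqref{cond}. For
the second, we need a forest containing a large star. The next lemma provides
its leaves.

\begin{lemma}\label{greedy}
In an $(S_m,\kn)$-full graph $G$ of order $n+t$, there are a vertex $x$ and a
set $P\subseteq N(x)$ such that $|P|\ge2m-3-t$ and $G-P$ has no isolated vertex.
\end{lemma}

\begin{proof}
Take an induced $S_m$ with center $x$ and leaf set $L$, and let $y$ be a vertex
of $L$ with largest degree in $G$. Since $G$ has no isolated vertex, there is a
maximal set $P\subseteq L-\{y\}$ such that $G-P$ has none. Let $M=L-\{y\}-P$.
Since $|P|=m-2-|M|$, it suffices to show that
$$t\ge m-1+|M|.$$
An independent $n$-set containing $x$ omits $L$, so we may assume that
$M\ne\emptyset$.

By the maximality of $P$, each $u\in M$ has a neighbor $u'$ whose only neighbor
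outside $P$ is $u$. In particular, $N(u')\subseteq L-\{y\}$. Since $L$ is
independent, the edges $uu'$ form a matching of size $|M|$ with no end in
$N(y)$.

Each $u'$ has degree at most $m-2$, so it is a leaf of any induced $S_m$
containing it. The center of that star lies in $L$, and therefore $d(y)\ge m-1$.
An independent $n$-set containing $y$ omits all of $N(y)$ and an end of each
edge $uu'$. Thus $t\ge m-1+|M|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{constr} gives the upper bound. For the lower bound, let $G$ be
$(S_m,\kn)$-full with order $n+t$, and take $x$ and $P$ from
Lemma~\ref{greedy}. The graph $G-P$ together with the edges from $x$ to $P$ is a
spanning subgraph of $G$ without isolated vertices. Delete edges from it until
it is edge-minimal with this property, and call the result $F$. The edges from
$x$ to $P$ are pendant, so they all remain. Hence $k=\Delta(F)$ is positive and
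satisfies $k\ge|P|\ge2m-3-t$. Lemma~\ref{count} with $\delta=1$ gives
$k(t-k)\ge n-1$, so \eqref{cond} holds.
\end{proof}

The closed form recorded in \cite{FMW} follows by arithmetic.

\begin{remark}
Let $p=n-1$ and $a=2m-3$. Then
$$f(S_m,\kn)=n+\begin{cases}
\lceil2\sqrt p\,\rceil&\text{if }p>\frac49(m-2)^2,\\[3pt]
\bigl\lceil\frac14\bigl(3a-\sqrt{a^2-8p}\,\bigr)\bigr\rceil&\text{otherwise.}
\end{cases}$$
\end{remark}

\begin{proof}
In the first case, $3\sqrt p>a-1$, so $t=\lceil2\sqrt p\,\rceil$ and
$k=\lceil t/2\rceil$ satisfy \eqref{cond}. No smaller $t$ works, since
$k+p/k\ge2\sqrt p$ for all $k\ge1$.

In the second case, $a\ge3\sqrt p+1$, so $a^2-8p>\max\{p,4\}$. The two roots of
$z+p/z=a-z$ therefore differ by more than $1$, and the larger root
$\xi=(a+\sqrt{a^2-8p})/4$ exceeds $\sqrt p$. We have $a-k\ge a-\xi$ for
$k\le\xi$, and $k+p/k\ge a-\xi$ for $k\ge\xi$. Thus the minimum in
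Theorem~\ref{main} is at least $\lceil a-\xi\rceil$. The integer
$k=\lfloor\xi\rfloor$ lies between the roots, so $k+p/k\le a-k$, and this $k$
attains the value $a-k=\lceil a-\xi\rceil$.
\end{proof}

\section{Open Problems}

The method leaves two natural questions unanswered.

\begin{enumerate}
\item Lemma~\ref{count} holds for every $\delta$, while Lemma~\ref{greedy} is
special to stars. Is there an analogue of Lemma~\ref{greedy} that leads to the
exact value of $f(K_{r,s},\kn)$ for all $r$, $s$, and $n$?

\item For $\delta=\delta(H)\ge1$, Section~3 gives
$f(H,\kn)\ge n+\lceil2\sqrt{\delta(n-1)}\,\rceil-\delta+1$. By \cite{EGH}, the
clique $K_{\delta+1}$ exceeds this bound by $2\delta-2$. How does the excess
depend on $H$ when $n$ is large?
\end{enumerate}

\end{document}
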